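# Counting inversions: a short proof that the light bulb theorem fails in Σ × S²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Wu, Xie and Zhang proved that if Σ has positive genus, then Σ × S² contains infinitely many homotopic, pairwise non-isotopic copies of Σ with a common dual sphere. We give a short, self-contained proof. The examples come from an explicit loop of curves, and they are distinguished by a single intersection number. The proof applies to every section of every oriented S²-bundle over Σ, and it excludes even isotopies through continuous injections. We also recover their theorem on non-isotopic symplectic forms.

## 1. Introduction

Throughout, Σ is a closed connected oriented surface of positive genus.

### Known results

Gabai's light bulb theorem [G1] says that homotopic surfaces with a common geometrically dual sphere $G$ are isotopic. It assumes that the ambient fundamental group has no 2-torsion and that the surfaces are "$G$-inessential". Gabai asked whether the second assumption is needed. The main theorem of Lin, Wu, Xie and Zhang shows that it is.

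> **Theorem** ([LWXZ, Theorem 1.1]). There are infinitely many embeddings of Σ in Σ × S² that are geometrically dual to $G=\{\mathrm{pt}\}\times S^2$, homotopic to each other relative to a neighbourhood of $G$, and mutually non-isotopic as embedded surfaces.

Their proof uses the Dax invariant of discs [D, G2, KT]. They isotope two surfaces to agree on the 0- and 1-handles and compare the remaining discs. The hard part is to show that the answer is independent of that isotopy. This requires Dax's isomorphism theorem, generators for the fundamental group of the space of embeddings of the 1-handles, and a calculus of barbell diffeomorphisms [LWXZ, §§2–4].

You [Y] extended their invariant to the twisted S²-bundle. Cha and Kim [CK] defined the disc invariant topologically, and Cha [C] gave a homological construction for arcs and discs. I know of no earlier proof of the theorem above that avoids the reduction to discs.

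### What is proved here

**Theorem A.** *Let $p\colon X\to\Sigma$ be a smooth oriented $S^2$-bundle, $\sigma$ a smooth section and $G$ a fibre. There are an open annulus $N\subset\Sigma$, whose closure misses $p(G)$, and diffeomorphisms $\varphi_0,\varphi_1,\dots$ of $X$, compactly supported in $p^{-1}(N)$, such that the embeddings $f_n=\varphi_n\circ\sigma$ have the following properties.*

1. *Each $f_n$ is homotopic to $\sigma$ by a homotopy that is compactly supported in $N$ and keeps $N$ in $p^{-1}(N)$.*
2. *If $m\ne n$, no homotopy through continuous injections $\Sigma\to X$ joins $f_m$ to a map with image $f_n(\Sigma)$.*

Each $f_n$ meets $G$ transversely in one point, and the homotopies in (1) are relative to a neighbourhood of $G$. So the case $X=\Sigma\times S^2$ contains the full theorem above. In (2) the isotopy may move $G$, may change the parametrisation, and need not be smooth or locally flat.

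The new ingredient is an integer invariant of a single closed surface. Lift the surface to the universal cover, and count pairs of points on a horizontal line whose order along that line is reversed by the embedding. Deck translation forbids such a pair from being an integer distance apart. Hence the signed number of pairs more than 2 apart cannot change under isotopy. No homotopy to a standard surface and no handle decomposition enter the definition, so there is no indeterminacy to compute.

The complete proof is §§2–4. Apart from elementary hyperbolic geometry, it uses only intersection numbers, isotopy extension, Hopf's degree theorem (see [H]), and Baer's theorem that a homeomorphism of Σ homotopic to the identity is isotopic to it (see [E]).

Section 5 deduces the symplectic results [LWXZ, Theorem 1.5 and Corollary 1.6]. I do not reprove their mapping class group theorem or their classification theorem [LWXZ, Theorems 1.3 and 1.8].

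Two ideas are borrowed. Producing diffeomorphisms by pushing a circle around a loop of embeddings follows Budney and Gabai [BG]; see also [FGHK] and the survey [K]. For loops of circles, our count is a variant of their invariant $W_2$, which goes back to Dax. No theorem from these papers is used.

## 2. The inversion number

### Coordinates

Let $\widetilde\Sigma$ be the universal cover of Σ, with deck group Π. We choose a metric, a complex coordinate $u=x+iy$ on $\widetilde\Sigma$, and a subgroup $\Gamma\subset\Pi$.

* **Genus one.** Take $\widetilde\Sigma=\mathbb C$ with the flat metric, and $\Gamma=\Pi=\mathbb Z+i\mathbb Z$.
* **Higher genus.** Choose a hyperbolic metric and a simple closed geodesic, of length $\ell$. Lift it to the imaginary axis of the upper half-plane, and put $u=\ell^{-1}\log(z/i)$. Then $\widetilde\Sigma$ is the strip $|y|<\pi/(2\ell)$, with metric $\ell\,|du|/\cos(\ell y)$. Let Γ be generated by the deck transformation $z\mapsto e^\ell z$, which is $u\mapsto u+1$.

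In both cases Γ acts by translations, contains $u\mapsto u+1$, and contains the centre of Π. The real axis covers a simple closed curve, which we may assume misses $p(G)$.

For small $\delta$, the strip $\widetilde N=\{|y|<\delta\}$ covers an annulus $N=\widetilde N/\mathbb Z$ whose closure is embedded in $\Sigma\setminus p(G)$. Trivialise $X$ near the closure of $N$ so that $\sigma$ is a constant $\theta_0\in S^2$.

Let $p\colon\widetilde X\to\widetilde\Sigma$ be the pulled-back bundle. Lift the flow $u\mapsto u+\tau$, $\tau\in\mathbb R$, to a flow $a\mapsto a+\tau$ on $\widetilde X$, using a connection on $X$ that is the product connection over $N$. This flow commutes with Γ. For a constant section of $\Sigma\times S^2$, simply take $(u,\theta)+\tau=(u+\tau,\theta)$.

### Definition

Call a continuous map $F\colon\widetilde\Sigma\to\widetilde X$ **admissible** if

* $F$ is Γ-equivariant;
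* the flat or hyperbolic distance from $pF(u)$ to $u$ is bounded;
* $F(u)\ne F(u+s)$ for all $u$ and all real $s\ge2$.

An *admissible homotopy* is a homotopy through admissible maps with a common distance bound.

Put $B=(\widetilde\Sigma/\Gamma)\times[2,\infty)$, an oriented 3-manifold. An **inversion** of $F$ is a point $(u,s)\in B$ such that
$$F(u)=F(u+s)+\tau\qquad\text{for some }\tau>0 .$$

To count inversions, consider
$$Y=\{(a,b)\in\widetilde X\times\widetilde X: a\ne b\}/\Gamma,\qquad W=\{(b+\tau,\,b):b\in\widetilde X,\ \tau>0\}/\Gamma .$$
The flow identifies $\widetilde X$ with $\mathbb R\times p^{-1}\{x=0\}$. So $W\cong(\widetilde X/\Gamma)\times(0,\infty)$ is an oriented codimension-3 submanifold of the oriented manifold $Y$. It is closed in $Y$, because the diagonal has been removed. The inversions of $F$ form the preimage of $W$ under
$$\Psi_F\colon B\to Y,\qquad \Psi_F(u,s)=(F(u),F(u+s)).$$

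**Lemma 1.** *The inversions of an admissible map, or of an admissible homotopy, form a compact set disjoint from $\{s=2\}$.*

*Proof.* The set is closed. Put $e(u)=pF(u)-u\in\mathbb C$. Projecting the equation of an inversion to $\widetilde\Sigma$ gives
$$e(u)-e(u+s)=s+\tau>s\ge2. \tag{1}$$
By equivariance $e(u+1)=e(u)$, so $s$ is not an integer. In particular $s\neq2$.

The metric dominates a constant multiple of $|du|$, so $e$ is bounded. By (1), $s$ is bounded. This finishes the proof in genus one, where $\widetilde\Sigma/\Gamma$ is compact.

In higher genus, a hyperbolic ball of fixed radius has Euclidean diameter tending to zero as its centre approaches an edge of the strip. Hence $|e|<1$ near the edges. Since $u$ and $u+s$ have the same height, (1) keeps $u$ away from the edges, and so in a compact part of $\widetilde\Sigma/\Gamma$. All these estimates are uniform in an admissible homotopy. ∎

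We can therefore define the **inversion number** as the intersection number
$$I(F)=\Psi_F\cdot W\in\mathbb Z .$$
Explicitly, the Thom class of $W$ pulls back to $H^3_c(B,\partial B)\cong\mathbb Z$. For a smooth map transverse to $W$, this is the signed count of inversions. By Lemma 1, *$I$ is invariant under admissible homotopy.*

Now let $f\colon\Sigma\to X$ be a continuous injection with $pf\simeq\mathrm{id}$. Lifting this homotopy shows that $f$ has a Π-equivariant lift $F$. It is injective because $f$ is. It satisfies the distance bound because Σ is compact. So $F$ is admissible.

Two Π-equivariant lifts differ by a central element of Π. That element lies in Γ, so the two lifts give the same map $\Psi_F$. Set $I(f)=I(F)$.

**Proposition 2.** *The integer $I(f)$ is unchanged by homotopies through continuous injections, and it depends only on the image of $f$.*

*Proof.* A homotopy through injections lifts to an admissible homotopy.

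Suppose $f$ and $f'$ are as above and have the same image. Then $f'=f\psi$ for a homeomorphism $\psi$ of Σ, and $\psi\simeq pf\psi=pf'\simeq\mathrm{id}$. By Baer's theorem $\psi$ is isotopic to the identity. So $f$ and $f'$ are homotopic through injections. ∎

## 3. The examples

Write the quaternions as $\mathbb H=\mathbb R\oplus\mathbb R^3$, so that $\mathbb H/\mathbb Z=(\mathbb R/\mathbb Z)\times\mathbb R^3$. For $t\in[-1,1]$, consider the closed curve
$$w_t(x)=(\sin2\pi x,\ \sin4\pi x,\ t\cos2\pi x)\in\mathbb R^3,\qquad x\in\mathbb R/\mathbb Z .$$
The first two coordinates trace an immersed figure eight, with one double point at $x=0,\frac12$. So every $w_t$ is an immersion, and the only double point in the whole family is $w_0(0)=w_0(\frac12)$.

Choose a smooth function $\chi\colon[-1,1]\to[0,1]$ equal to 1 near 0 and equal to 0 near $\pm1$. Fix an integer $n\ge0$, and define $c_t\colon\mathbb R\to\mathbb H$ by
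$$c_t(x)=x+\chi(t)\big((n+2)\cos^2\pi x+w_t(x)\big). \tag{2}$$

Each $c_t$ descends to an embedding $\mathbb R/\mathbb Z\to\mathbb H/\mathbb Z$. Indeed, if $\chi(t)=0$ it is the core circle. Otherwise it is an immersion, and its only possible double point is at $t=0$ and $x=0,\frac12$. But $c_0(0)=n+2$ and $c_0(\frac12)=\frac12$ are distinct modulo $\mathbb Z$.

Thicken these circles using quaternion multiplication:
$$x+v\ \longmapsto\ c_t(x)+v\,c_t'(x),\qquad x\in\mathbb R/\mathbb Z,\quad v\in\mathbb R^3,\quad |v|\le\varepsilon .$$
Along $v=0$ the derivative is right multiplication by $c_t'(x)\neq0$. So for small $\varepsilon$ this is an isotopy of embeddings of a tube. It is the inclusion for $t$ near $\pm1$.

Extend it to a compactly supported ambient isotopy of $\mathbb H/\mathbb Z$, and lift to $\mathbb H$. We obtain diffeomorphisms $\Phi_t$ of $\mathbb H$, commuting with integer translations, and a number $R$ such that
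$$\Phi_{-1}=\mathrm{id},\qquad \Phi_t|_{\mathbb R}=c_t,\qquad \Phi_t=\mathrm{id}\ \text{ for }|v|\ge R,\qquad \Phi_1=\mathrm{id}\ \text{ for }|v|\le\varepsilon . \tag{3}$$

Choose a diffeomorphism $r\colon(-\delta,\delta)\to(0,\infty)$. Polar coordinates identify
$$p^{-1}(\widetilde N)=\widetilde N\times S^2\ \cong\ \mathbb H\setminus\mathbb R,\qquad (x+iy,\theta)\mapsto x+r(y)\theta . \tag{4}$$
Under (4), the flow is addition of real numbers.

By (3), $\Phi_1$ induces a compactly supported diffeomorphism of $p^{-1}(N)$. Let $\varphi_n$ be its extension by the identity to $X$, and put $f_n=\varphi_n\circ\sigma$.

**Proof of Theorem A(1).** Over $\widetilde N$, the map $f_n$ lifts to $u\mapsto(q(u),\theta(u))\in\widetilde N\times S^2$. Here $q(u+1)=q(u)+1$, and the lift equals $(u,\theta_0)$ near the edges of $\widetilde N$. The straight-line homotopy from $q$ to the identity deforms $f_n$ to a section, given over $N$ by $\theta\colon N\to S^2$.

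Let $d$ be the degree of $\theta$ relative to the ends of $N$. Then $[f_n]=[\sigma]+d[G]$, so $[f_n]^2=[\sigma]^2+2d$. But $\varphi_n$ is an orientation-preserving diffeomorphism, so $[f_n]^2=[\sigma]^2$. Thus $d=0$, and by Hopf's theorem $\theta$ is homotopic to $\theta_0$ with compact support. ∎

## 4. The computation

Theorem A(2) follows from Proposition 2 and the next statement.

**Proposition 3.** $|I(f_n)|=n$.

*Proof.* Lift the homotopy of Theorem A(1), starting at the pulled-back section $\tilde\sigma$. It ends at a Π-equivariant lift $F$ of $f_n$. Throughout the homotopy, each lift $N'$ of $N$ is mapped into $p^{-1}(N')$, and the map equals $\tilde\sigma$ outside these lifts. On $\widetilde N$ we have
$$F(x+iy)=\Phi_1\big(x+r(y)\theta_0\big).$$

**Step 1: only $\widetilde N$ contributes.** In genus one, every lift of $N$ is a Γ-translate of $\widetilde N$. In higher genus, we claim that for $\delta$ small, $x$ varies by less than 2 on every lift $N'\ne\widetilde N$.

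In the upper half-plane, the core geodesic of $N'$ is at positive distance from the imaginary axis. So it is a semicircle whose endpoints have the same sign and have moduli $0<a<b$. The closed geodesic is simple, so this semicircle does not cross its image under $z\mapsto e^\ell z$. Hence $b\le e^\ell a$, and $x=\ell^{-1}\log|z|$ varies by at most 1 along it. Take $\delta$ so small that $N$ lies within distance $\ell/3$ of its core. Since the metric is at least $\ell|du|$, the coordinate $x$ varies by at most $5/3$ on $N'$. This proves the claim.

Now run the lifted homotopy from $F$ back to $\tilde\sigma$ on the lifts of $N$ outside $\Gamma\widetilde N$, leaving $F$ unchanged on $\Gamma\widetilde N$. This homotopy is Γ-equivariant and has a common distance bound. Two distinct points can have the same image only if they lie in one lift $N'$ outside $\Gamma\widetilde N$. By the claim, they are not of the form $u,u+s$ with $s\ge2$. So the homotopy is admissible.

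We may therefore assume $F=\tilde\sigma$ outside $\Gamma\widetilde N$. That region is a union of horizontal lines, and by (1) it carries no inversions.

**Step 2: reduction to the loop $c_t$.** Let $Q=[-1,1]\times[0,R]$. Define
$$D\colon(\mathbb R/\mathbb Z)\times[2,\infty)\times Q\to\mathbb H\setminus\{0\},\qquad D(x,s,t,\rho)=\Phi_t(x+s+\rho\theta_0)-\Phi_t(x+\rho\theta_0).$$
Let $L$ be the negative real axis, a closed codimension-3 submanifold of $\mathbb H\setminus\{0\}$.

The function $D-s$ is bounded, and it vanishes when $s$ is an integer. So $D^{-1}(L)$ is compact and misses $\{s=2\}$. By (3) it also misses the corners of $Q$, where $D=s$. Hence the intersection numbers of $D$ with $L$ over the four oriented sides of $Q$ add up to zero.

* On the sides $t=-1$ and $\rho=R$, we have $D=s$, and there are no intersections.
* On the side $t=1$, put $\rho=r(y)$. Then $D=F(u+s)-F(u)$. In the coordinates (4), $W$ is the preimage of $L$ under the submersion $(a,b)\mapsto b-a$. By Step 1, this side contributes $\pm I(f_n)$.
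* On the side $\rho=0$, we have $D=c_t(x+s)-c_t(x)$.

It remains to show that the last side contributes $\pm n$.

**Step 3: the count.** Suppose $D=c_t(x+s)-c_t(x)$ lies in $L$. Then $\chi(t)\ne0$ and $s\notin\mathbb Z$, since otherwise $D=s$. As $D$ is real, $w_t(x+s)=w_t(x)$. Therefore $t=0$ and $\{x,x+s\}=\{0,\frac12\}$ modulo 1.

If $x=\frac12$, then (2) gives $D=s+(n+2)>0$. If $x=0$, it gives $D=s-(n+2)$. So the intersections are exactly the $n$ points
$$t=0,\qquad x=0,\qquad s=j+\tfrac12\quad(2\le j\le n+1).$$

At each of them, the partial derivatives of the $\mathbb R^3$-component of $D$, in the variables $x$, $x'=x+s$ and $t$, are
$$(-2\pi,-4\pi,0),\qquad(-2\pi,4\pi,0),\qquad(0,0,-2).$$
These vectors are linearly independent and do not depend on $j$. So all $n$ intersections are transverse and have the same sign. ∎

This completes the proof of Theorem A, and hence of [LWXZ, Theorem 1.1].

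## 5. Symplectic forms

Our surfaces are images of one section under diffeomorphisms, so they also give the symplectic results of [LWXZ]. The deduction follows the idea of [LWXZ, §7].

**Theorem B.** *Let $X$ be an oriented $S^2$-bundle over Σ, and let $a\in H^2(X;\mathbb R)$ satisfy $a^2>0$. There are symplectic forms $\omega_0,\omega_1,\dots$ in the class $a$, no two of which are joined by a path of symplectic forms, even if the cohomology class may vary. Infinitely many of them are homotopic to each other through nondegenerate 2-forms.*

As in [LWXZ], we use McDuff's theorem on holomorphic rulings ([M]; see also [LM]).

> **(R)** Let $J_t$, $t\in[0,1]$, be a smooth path of almost complex structures on $X$, tamed by a smooth path of symplectic forms. Suppose the fibre class $[G]$ contains an embedded $J_0$-holomorphic sphere. Then for every $t$ the $J_t$-holomorphic spheres in the class $[G]$ are the fibres of a smooth fibration of $X$, and these fibrations vary smoothly with $t$.

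No genericity is needed in (R): the class $[G]$ generates the spherical classes of $X$, so bubbling cannot occur. It follows from (R) that an ambient isotopy carries the $J_0$-fibres to the $J_t$-fibres.

*Proof of Theorem B.* Both oriented $S^2$-bundles over Σ have flat $SO(3)$-connections. For the twisted bundle, send one standard pair of generators of $\pi_1\Sigma$ to half-turns about perpendicular axes, and the other generators to the identity. The lifts of the half-turns to $SU(2)$ anticommute, so $w_2\neq0$.

The area form of $S^2$ thus defines a closed 2-form $\eta$ on $X$ with $\eta^2=0$. Let $\alpha$ be the pullback of an area form on Σ. Then $a=\lambda[\alpha]+\mu[\eta]$ with $\lambda\mu>0$. Replacing $a$ by $-a$ if necessary, assume $\lambda,\mu>0$. The form $\omega=\lambda\alpha+\mu\eta$ is symplectic. It tames a locally product complex structure $J$ whose fibres are holomorphic.

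Put $\omega_n=(\varphi_n)_*\omega$. The map $\varphi_n$ fixes $[G]$ and $[\sigma]$, which generate $H_2(X)$. So $[\omega_n]=a$.

Suppose a path of symplectic forms joins $\omega_m$ to $\omega_n$. We may take it smooth. Spaces of tame almost complex structures are contractible, so it tames a path from $(\varphi_m)_*J$ to $(\varphi_n)_*J$. By (R), there is a diffeomorphism $h$, isotopic to the identity, such that $\varphi_n^{-1}h\varphi_m$ maps fibres of $p$ to fibres of $p$.

This composite acts trivially on $H_2(X)$. So it maps $\sigma(\Sigma)$ onto the image of a section $\sigma'$ homologous to $\sigma$. The only obstruction to a homotopy through sections from $\sigma$ to $\sigma'$ is the integer $d$ with $[\sigma']-[\sigma]=d[G]$, and it vanishes. The maps $hf_m$ and $\varphi_n\sigma'$ have the same image, so Proposition 2 gives
$$I(f_m)=I(hf_m)=I(\varphi_n\sigma')=I(f_n).$$
By Proposition 3, $m=n$.

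Finally, all the $\omega_n$ have the same orientation and the same first Chern class $c$, with $c([G])=2$. By obstruction theory [S, §2.4], nondegenerate 2-forms with these data fall into finitely many homotopy classes, provided $c\smile H^1(X;\mathbb Z)$ has finite index in $H^3(X;\mathbb Z)$. This holds by Poincaré duality, because $H^1(X)=p^*H^1(\Sigma)$ and the pairing
$$\langle c\smile p^*\beta\smile p^*\beta',[X]\rangle=2\langle\beta\smile\beta',[\Sigma]\rangle$$
is nondegenerate over $\mathbb Q$. So one homotopy class contains infinitely many $\omega_n$. ∎
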